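\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\L{\mathcal L}\def\A{\mathcal A}\def\e{\varepsilon}\def\f{{\bf f}}
\def\hP{\widehat{\mathbb P}}\def\hE{\widehat{\mathbb E}}
\def\proof{\noindent{\bf Proof. }}\def\qed{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Conditional limit theorem for a critical branching process with infinitely many types in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\small Abstract}

Let $(Z_n)_{n\ge0}$ be a critical branching process in an i.i.d.\ space-time random environment, whose types are the integers. We assume that the mean numbers of children have an inverse-gamma law or, more generally, that the products of the mean matrices obey the Kardar--Parisi--Zhang scaling. We prove that $(n^{-1/3}\ln|Z_{[nt]}|)_{0\le t\le1}$, conditioned on non-extinction, converges in distribution to a universal continuous process. We also obtain the limiting spread of the types at the scale $n^{2/3}$, a ratio limit theorem for the probability of non-extinction, and the process conditioned to survive forever. In contrast with the case of finitely many types, a surviving population is not comparable to its mean given the environment.

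\medskip
\noindent Keywords: multi-type branching process, random environment, conditional limit theorem, directed polymer, directed landscape.

\section{Introduction}

Branching processes in random environment (BPREs) model populations whose reproduction laws are drawn at random at each generation. A critical BPRE dies out almost surely. The two basic questions are then the decay of the probability of non-extinction and the size of the population when it is still alive at a large time $n$.

For a single type, both answers come from the random walk formed by the logarithms of the mean numbers of children. When its variance is finite, and under moment conditions on the offspring, the probability of non-extinction is equivalent to $c/\sqrt n$ \cite{Ko,GK}. The logarithm of the conditioned population then converges, at the scale $\sqrt n$, to the Brownian meander; see \cite{AGKV} and the references there.

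For finitely many types, the walk is replaced by the logarithm of the norm of a product of random matrices. The equivalent $c/\sqrt n$ was obtained in \cite{LPP18,DV}. Le Page, Peign\'e and Pham \cite{LPP} then proved that $\ln|Z_n|/\sqrt n$, conditioned on non-extinction, has a Rayleigh limit. Their proof rests on two facts. The products of the mean matrices are asymptotically of rank one, so that the logarithm of their norm has Gaussian fluctuations. Moreover, a surviving population is comparable to its mean given the environment.

It is natural to ask what remains of this picture with infinitely many types. The basic example is the branching random walk in space-time random environment \cite{BGK}, where the type of a particle is its position in $\Z$. The entries of the products of mean matrices are then partition functions of a directed polymer. Comets and Yoshida \cite{CY} showed that the process may survive when the Lyapunov exponent is positive and dies out when it is negative. Garet and Marchand \cite{GM} proved extinction in the critical case. In physics, the recursion satisfied by the probability of non-extinction is known as diffusion with multiplicative noise, or as the Kardar--Parisi--Zhang equation with a wall \cite{MH}; simulations indicate a critical decay exponent $1.184(10)$ \cite{KKKGH}. We know of no limit theorem for the critical process on $\Z$ conditioned on non-extinction.

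In this paper we prove such a theorem. The scale $\sqrt n$ becomes $n^{1/3}$ and the meander is replaced by a process built from the directed landscape \cite{DOV}. There is no associated walk to condition, and we show that the comparison between the population and its mean fails. We prove instead that the conditioned process forgets its initial state, even when this state contains as many as $\exp(an^{1/3})$ particles with $a$ small. The scheme of the proof, a separation estimate followed by a coupling across scales, is inspired by ratio limit theorems in critical percolation \cite{Ke,GPS}.

\section{Preliminaries, hypotheses and statements}

A {\it population} is a finitely supported map $z:\Z\to\N$, seen as a row vector, whose support consists of integers of the same parity. We set
\[
|z|=\sum_xz(x),\quad \|z\|=\max_xz(x),\quad z[x,\infty)=\sum_{y\ge x}z(y),\quad R(z)=\max\{|x|:z(x)>0\},
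\]
with $R(0)=0$. We denote by $e_0$ a single particle of type $0$ and put $\zeta_h=\lceil e^h\rceil e_0$ for $h\ge0$.

The environment is an i.i.d.\ family $\f=(f_{n,x})_{n,x\in\Z}$ of probability generating functions. Given $\f$, particles reproduce independently. A particle of type $x$ in generation $n$ has a number of children with generating function $f_{n,x}$, and each child independently receives the type $x-1$ or $x+1$ with probability $1/2$. Let $Z_n(x)$ be the number of particles of type $x$ in generation $n$. We write $\P_\f$ for the law given the environment and $\P_z$ for the averaged law when $Z_0=z$. We set
\[
q_n(z)=\P_z(Z_n\ne0).
\]
Under $\P_z$ the process is a homogeneous Markov chain, invariant under translation of the types. It is also monotone: if $z\le z'$, the processes started from $z$ and $z'$ can be coupled so that $Z_n\le Z'_n$ for all $n$.

Put $m_{n,x}=f'_{n,x}(1)$. The mean matrices and their products are
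\[
M_n(x,y)=\tfrac12m_{n,x}{\bf 1}_{|x-y|=1},\qquad M_{k,l}=M_k\cdots M_{l-1},\qquad M_{k,k}=I,
\]
so that $\E_\f[Z_n]=Z_0M_{0,n}$.

Let $\L(x,s;y,t)$, $s<t$, be the directed landscape \cite{DOV}. We only use three of its properties. It is continuous. It has the same law as $r^{-1}\L(r^2x,r^3s;r^2y,r^3t)$ for every $r>0$. Finally, $\L(0,0;y,1)+y^2$ has the GUE Tracy--Widom law, which has full support and moments of all orders.

\medskip
\noindent{\bf Hypotheses}
\medskip

H1. {\it $\E[m_{0,0}]<\infty$ and, for some constant $K$, almost surely $m_{0,0}>0$ and $f''_{0,0}(1)\le Km_{0,0}^2$.}

H2. {\it There exist $\sigma,\kappa>0$ such that the functions defined, for $k+x$ and $l+y$ even, by
\[
\L_r\Bigl(\frac x{\kappa r^2},\frac k{r^3};\frac y{\kappa r^2},\frac l{r^3}\Bigr)=\frac{\ln M_{k,l}(x,y)}{\sigma r},
\]
and extended by rounding, converge in law to $\L$ as $r\to\infty$, uniformly on compact subsets of $\{s<t\}$.}

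H3. {\it There exist $c_0,c,C>0$ such that, for all $n\ge1$ and $x\in\Z$,}
\[
\E\bigl[M_{0,n}(0,x)^{c_0n^{-1/3}}\bigr]\le Ce^{-c|x|n^{-2/3}},\qquad \E[\ln M_{0,2n}(0,0)]\ge-Cn^{1/3}.
\]

Hypothesis H3 forces the Lyapunov exponent $\lim n^{-1}\E\ln|e_0M_{0,n}|$ to vanish, so the process is critical.

We call {\it critical inverse-gamma environment} any environment with $f''_{n,x}(1)\le Km_{n,x}^2$ and
\[
m_{n,x}=2e^{\Psi(\mu/2)}Y_{n,x},
\]
where $1/Y_{n,x}$ has the Gamma law of parameter $\mu>1$ and $\Psi=\Gamma'/\Gamma$. The offspring laws are otherwise arbitrary; they may for instance be Poisson or geometric. {\bf These environments satisfy H1--H3} (Proposition \ref{gamma}); for H2 we rely on a theorem of Zhang \cite{Zh}.

To describe the limits, fix $t>0$, $x\in[-\infty,\infty)$ and $b\ge0$. For $J\ge1$ and reals $x_0=0,x_1,\dots,x_J$, put $S_j=\sum_{i=1}^j\L(x_{i-1},\frac{(i-1)t}J;x_i,\frac{it}J)$ and
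\[
\A_J(t,x,b)=\inf_{x_1,\dots,x_J:\ x_J\ge x}\max\{0,-S_1,\dots,-S_{J-1},b-S_J\},\qquad \A(t,x,b)=\sup_{J\ge1}\A_J(t,x,b).
\]
Thus $\A(t,x,b)$ is the least initial capital needed to cross the landscape without being ruined and to end in $[x,\infty)$ with a capital at least $b$. We write $\A_*=\A(1,-\infty,0)$.

In the statements of this section, $z$ is any non-zero population carried by the even integers. Our main result is the following.

\begin{theo}\label{main}
There exists a continuous process $(\mathcal M_t)_{0\le t\le1}$ such that, for every environment satisfying {\rm H1--H3} and every $z$, the process
\[
\Bigl(\frac{\ln|Z_{[nt]}|}{\sigma n^{1/3}}\Bigr)_{0\le t\le1}\quad\text{under }\P_z(\,\cdot\mid Z_n\ne0)
\]
converges in law to $\mathcal M$ in $D[0,1]$. One has $\mathcal M_0=0$ and, for $t>0$, the law of $\mathcal M_t$ is carried by $(0,\infty)$ and has no atom. For all $b\ge0$,
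\[
\lim_{n\to\infty}\P_z\Bigl(\frac{\ln|Z_n|}{\sigma n^{1/3}}\ge b\Bigm|Z_n\ne0\Bigr)=\P(\mathcal M_1\ge b)=\lim_{a\downarrow0}\frac{\P(\A(1,-\infty,b)\le a)}{\P(\A_*\le a)}.
\]
\end{theo}

The finite-dimensional laws of $\mathcal M$ are given by the next statement, which also describes the types. It shows for instance that the largest type, divided by $n^{2/3}$, has a conditional limit law without atoms.

\begin{theo}\label{ratio}
Assume {\rm H1--H3}. For any finite non-empty family $(t_i,x_i,b_i)$ in $(0,\infty)\times[-\infty,\infty)\times[0,\infty)$,
\[
\lim_{n\to\infty}\frac{\P_z\bigl(Z_{[t_in]}[\kappa x_in^{2/3},\infty)\ge e^{\sigma b_in^{1/3}}\text{ for all }i\bigr)}{\P_z(Z_n\ne0)}=\lim_{a\downarrow0}\frac{\P(\max_i\A(t_i,x_i,b_i)\le a)}{\P(\A_*\le a)}.
\]
Both limits exist, are finite and depend continuously on the parameters.
\end{theo}

\begin{theo}\label{survival}
Assume {\rm H1--H3}. The limit $\beta_z=\lim q_n(z)/q_n(e_0)$ exists in $(0,\infty)$, and
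\[
\P_z(Z_n\ne0)\sim\beta_z\,n^{-\theta}\ell(n),
\]
where $\ell$ is slowly varying and $\theta\ge2/3$ does not depend on the environment. The function $\beta$, extended by translation and by $\beta_0=0$, is harmonic for the chain. For every $k$, the law of $(Z_0,\dots,Z_k)$ under $\P_z(\,\cdot\mid Z_n\ne0)$ converges in total variation to its law under $(\beta_{Z_k}/\beta_z)\,\P_z$.
\end{theo}

These three theorems rest on a property of loss of memory. An event is {\it increasing after time $n$} if its indicator is a non-decreasing function of $(Z_k)_{k\ge n}$.

\begin{prop}\label{memory}
Assume {\rm H1--H3}. For every $\e>0$ there exists $a_0>0$ with the following property. For every $z$, all $n\ge n_0(z,\e)$, all $0\le h\le a_0n^{1/3}$ and all events $A$ increasing after time $n$,
\[
\bigl|\P_z(A\mid Z_n\ne0)-\P_{\zeta_h}(A\mid Z_n\ne0)\bigr|\le\e.
\]
\end{prop}

With finitely many types, the conditioned population divided by its mean given the environment has a positive limit in law \cite[Theorem 2.2]{LPP}. Here this fails, even on the logarithmic scale.

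\begin{prop}\label{failure}
Assume {\rm H1--H3}. For every $b>0$,
\[
\liminf_{n\to\infty}\P_z\bigl(|Z_n|\le e^{-bn^{1/3}}|zM_{0,n}|\bigm|Z_n\ne0\bigr)>0.
\]
\end{prop}

We obtain no closed formula for $\theta$ or for the law of $\mathcal M_1$, and we do not prove that $\ell$ converges.

Section 3 gathers estimates on the mean matrices and on the process in a fixed environment. Section 4 deals with the averaged process. Sections 5 to 9 contain the proofs of Proposition \ref{memory}, Theorems \ref{ratio} and \ref{survival}, Proposition \ref{failure} and Theorem \ref{main}, in this order.

\medskip
\noindent{\bf Notations.} {\it The letters $c,C$ denote positive constants which may change from line to line, and $u\preceq v$ means $u\le Cv$. Unless otherwise stated, they depend only on the law of the environment. From Section 3.2 on we take $\sigma=\kappa=1$, which amounts to replacing $\L$ by $\sigma\L(x/\kappa,s;y/\kappa,t)$.}

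\section{Auxiliary results}

\subsection{On the inverse-gamma environment}

\begin{prop}\label{gamma}
A critical inverse-gamma environment satisfies {\rm H1--H3}.
\end{prop}

\proof Hypothesis H1 holds since $\mu>1$. Identify the site $(n,x)$, $n+x$ even, with $(\frac{n+x}2,\frac{n-x}2)\in\Z^2$. Let $W(u,v)$ be the sum, over up-right paths from $u$ to $v$, of the products of the weights $Y$, endpoints included. If $u,v$ correspond to $(k,x),(l,y)$, then
\begin{equation}\label{MW}
M_{k,l}(x,y)\,Y_v=e^{|v-u|_1\Psi(\mu/2)}W(u,v),
\end{equation}
and the two factors on the left are independent. We use three known results.

(a) \cite[Theorem 2.4]{Se} One has $\E|\ln W((1,1),(n,n))+2n\Psi(\mu/2)|\preceq n^{1/3}$.

(b) \cite[Theorem 1.6]{Zh} There are $c_1,c_2>0$ such that $c_1N^{-1/3}(\ln W(u,v)+|v-u|_1\Psi(\mu/2))$ converges in law to $\L(x,s;y,t)$, uniformly on compact sets. Here $u$ and $v$ are lattice roundings of $(2Ns+c_2xN^{2/3},2Ns)$ and $(2Nt+c_2yN^{2/3},2Nt)$.

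(c) \cite[Theorem 3.3]{Se} Give the origin the weight $1$ and the other points of the two axes independent inverse-gamma weights of parameter $\mu/2$. Let $W^*_{i,j}$ be the resulting sum over paths from $(0,0)$ to $(i,j)$. For each $i$, the ratios $W^*_{i,j}/W^*_{i,j-1}$, $j\ge1$, are i.i.d.\ inverse-gamma of parameter $\mu/2$.

Hypothesis H2 follows from (b) with $N=[r^3/4]$. Indeed, the rescaled time coordinates in (b) and in H2 differ by $O(1/r)$ on compact sets, $\L$ is continuous, and the maximum of $|\ln Y_v|$ over polynomially many sites is $O(\ln r)$ in probability. The second part of H3 follows from (a).

For the first part we argue as in \cite{GS}. Keeping only the paths through $(1,0)$ and $(1,1)$, we get
\[
\frac{W^*_{i+1,j+1}}{W^*_{i+1,0}}\ge W((1,1),(i+1,j+1))\,\frac{W^*_{1,0}}{W^*_{i+1,0}},
\]
with independent factors on the right. By (c), for $0<\lambda\le\mu/4$,
\[
\E\bigl[W((1,1),(i+1,j+1))^\lambda\bigr]\le\Bigl(\frac{\Gamma(\mu/2)}{\Gamma(\mu/2+\lambda)}\Bigr)^i\Bigl(\frac{\Gamma(\mu/2-\lambda)}{\Gamma(\mu/2)}\Bigr)^{j+1}.
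\]
Take $i+j=n$ and $i-j=|x|$. By symmetry, (\ref{MW}) and Taylor's formula,
\[
\ln\E[M_{0,n}(0,x)^\lambda]\le C+Cn\lambda^3-\tfrac12\Psi'(\mu/2)\lambda^2|x|.
\]
It remains to choose $\lambda=\frac\mu4n^{-1/3}$.\qed

From now on, H1--H3 are assumed.

\subsection{On the products of the mean matrices}

\begin{lem}\label{max}
There exists $\gamma\in(0,1]$ with the following property. For $r\ge1$, let $\Delta_r\ge0$ be the least number such that
\begin{equation}\label{Delta}
\frac1r\ln M_{k,l}(x,y)\le\Delta_r+\Bigl(\frac{|x|\wedge|y|}{r^2}\Bigr)^{1/4}-\gamma\frac{|x-y|}{r^2}
\end{equation}
for all $0\le k\le l\le8r^3$ and $x,y\in\Z$. Then $\P(\Delta_r>t)\le Ce^{-ct}$ for all $t\ge0$ and $r\ge1$.
\end{lem}

\proof We use the step-back argument of last passage percolation, see \cite{BSS}. By translation we may restrict to $k+x$ even. Put $T=\lceil8r^3\rceil$ and $I_i=[ir^2,(i+1)r^2)$. There is $C_0$ such that
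\begin{equation}\label{half}
\P(\ln M_{0,l}(0,y)\ge-C_0r)\ge1/2\quad\text{for }T\le l\le2T,\ |y|\le r^2+1,\ l+y\text{ even}.
\end{equation}
This follows from H2 for large $r$, and from the positivity of these entries for bounded $r$.

Fix $i,j\in\Z$ and $u\in\mathbb R$. Let $E$ be the event that $\ln M_{k,l}(x,y)\ge ur$ for some $0\le k\le l\le T$, $x\in I_i$ and $y\in I_j$. Choose $x_0,y_0$ within distance $1$ of $ir^2,jr^2$, with $x_0-T$ and $y_0$ even.

On $E$, take the least possible $l$, and then $k,x,y$. This choice depends only on the matrices of index less than $l$. By (\ref{half}) applied to $M_{l,2T}(y,y_0)$, with probability at least $\P(E)/2$ there are $0\le k\le T$ and $x\in I_i$ with $\ln M_{k,2T}(x,y_0)\ge(u-C_0)r$. Now take the largest such $k$, and then $x$. This choice depends only on the matrices of index at least $k$. By (\ref{half}) applied to $M_{-T,k}(x_0,x)$, and then by H3,
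\[
\P(E)\le4\,\P\bigl(\ln M_{-T,2T}(x_0,y_0)\ge(u-2C_0)r\bigr)\preceq e^{-c_ru-c|i-j|},
\]
where $c_r=c_0r(3T)^{-1/3}$ stays between two positive constants. Take $u=t+(|i|\wedge|j|)^{1/4}-\gamma|i-j|$ with $\gamma c_r\le c/2$, and sum over $i,j$. This bounds $\P(\Delta_r>t+2)$ by $Ce^{-ct}$.\qed

\subsection{On the truncated products}

Define column vectors $u_{k,n}$ and row vectors $w_k$, indexed by $\Z$, by
\[
u_{n,n}={\bf 1},\quad u_{k,n}={\bf 1}\wedge M_ku_{k+1,n},\qquad w_0={\bf 1},\quad w_{k+1}={\bf 1}\wedge w_kM_k.
\]

\begin{lem}\label{trunc}
For $\rho\ge1$ and $n\ge1$, one has $\P(\max_{|y|\le\rho^2}u_{0,n}(y)\ge e^{-\rho})\preceq\rho^2n^{-2/3}$. The same holds for $w_n$.
\end{lem}

\proof We may assume that $\rho$ is a large integer and that $n\ge l:=2\rho^3$. By translation, it suffices to treat the maximum over even $|y|\le2\rho^2$. Put $J=[n/l]$, $r=(Jl)^{1/3}$ and
\[
\bar u_J={\bf 1},\qquad v_j=M_{jl,(j+1)l}\,\bar u_{j+1},\qquad \bar u_j={\bf 1}\wedge v_j\qquad(0\le j<J).
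\]
Then $\bar u_1\ge u_{l,Jl}$, so $\bar u_1$ is stochastically larger than $u_{0,n}$. Moreover $v_j$ is stochastically larger than $v_0$, because it involves fewer iterations of the same monotone random map started from ${\bf 1}$.

Let $X_j=\ln(e_0M_{0,jl}\bar u_j)$ and let $\pi_j$ be the probability vector proportional to $e_0M_{0,jl}$. Write $v_j=(1\wedge v_j)(1\vee v_j)$. Two non-decreasing functions of $v_j$ are positively correlated under $\pi_j$. With Jensen's inequality, this gives
\[
X_{j+1}-X_j=\ln\frac{\pi_j(v_j)}{\pi_j(1\wedge v_j)}\ge\ln\pi_j(1\vee v_j)\ge\pi_j(\ln^+v_j).
\]
The field $v_j$ is stationary and independent of $\pi_j$. Hence $J\,\E\ln^+v_0(0)\le\E[X_J-X_0]$.

By (\ref{Delta}), $X_J\le r\Delta_r+\ln(Jl+1)$. Also by (\ref{Delta}), the vectors $e^{-r\Delta_r}M_{jl,Jl}(\cdot,0)$ are bounded by ${\bf 1}$, hence by $\bar u_j$, by backward induction on $j$. Thus $X_0\ge\ln M_{0,Jl}(0,0)-r\Delta_r$. Lemma \ref{max} and H3 yield
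\[
\E\ln^+v_0(0)\preceq r/J\preceq\rho J^{-2/3}.
\]
By H2, $\P(M_{0,l}(0,y)\ge e^{2\rho})\ge c$ for all even $|y|\le2\rho^2$. Since $M_{0,l}$ is independent of $\bar u_1$,
\[
\E\ln^+v_0(0)\ge c\rho\,\P\bigl(\bar u_1(y)\ge e^{-\rho}\text{ for some even }|y|\le2\rho^2\bigr).
\]
This proves the first assertion.

The vector $w_n$ has the law of the vector $u_{0,n}$ built from the i.i.d.\ transposed matrices ${}^tM_{-k-1}$. Replacing $M_k$ by ${}^tM_{-k-1}$ preserves translation invariance and the law of $\Delta_r$, and changes the law of $M_{0,l}(0,y)$ into that of $M_{0,l}(0,-y)$. So the same proof applies.\qed

\subsection{On the process in varying environment}

By backward induction on $k$, the $\P_\f$-probability that a particle of type $x$ in generation $k$ has descendants in generation $n$ is at most $u_{k,n}(x)$. Integrating Lemma \ref{trunc} against $e^{-\rho}d\rho$ gives
\begin{equation}\label{twothirds}
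q_n(e_0)\preceq n^{-2/3}.
\end{equation}
Lower bounds will come from a second moment. Put $\Lambda_l(y)=\max_{0\le k\le l}\max_xM_{k,l}(x,y)\ge1$. By (\ref{Delta}),
\begin{equation}\label{Lambda}
\ln\Lambda_l(y)\le r\Delta_r+r(|y|/r^2)^{1/4}\qquad\text{for }l\le8r^3.
\end{equation}

\begin{lem}\label{second}
If $Z_0=z$ and $zM_{0,l}(y)>0$, then
\[
\P_\f\bigl(Z_l(y)<\tfrac12zM_{0,l}(y)\bigr)\le\frac{4(1+Kl)\Lambda_l(y)}{zM_{0,l}(y)}.
\]
\end{lem}

\proof Start with one particle of type $x$. Sorting pairs of particles by their last common ancestor and using H1, we get
\[
\E_\f[Z_l(y)(Z_l(y)-1)]=\sum_{k<l}\sum_{x'}M_{0,k}(x,x')\frac{f''_{k,x'}(1)}{m_{k,x'}^2}M_{k,l}(x',y)^2\le Kl\Lambda_l(y)M_{0,l}(x,y).
\]
Variances add over the ancestors, so ${\rm Var}_\f Z_l(y)\le(1+Kl)\Lambda_l(y)\,zM_{0,l}(y)$ in general. Chebyshev's inequality concludes.\qed

\section{On the random environment}

We now work under $\P_z$. A scale $r\ge1$ corresponds to times of order $r^3$, types of order $r^2$ and logarithmic sizes of order $r$. We measure a population at this scale by
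\[
U_r(z)=1+\frac1r\ln^+\sum_xz(x)e^{\gamma|x|/r}.
\]
This quantity is non-increasing in $r$, and
\begin{equation}\label{U}
|z|\le e^{rU_r(z)},\qquad R(z)\le r^2U_r(z)/\gamma.
\end{equation}
We also put
\[
\tau_h=\min\{k\ge0:\|Z_k\|\ge e^h\},\qquad H_z(h)=\P_z(\tau_h<\infty),\qquad Q_n(h)=q_n(\zeta_h).
\]

\subsection{On the growth of the population}

\begin{lem}\label{growth}
For all $z$, $r\ge1$ and $t\ge0$,
\[
\P_z\Bigl(\max_{k\le8r^3}U_{2r}(Z_k)>\tfrac12U_r(z)+t\Bigr)\le Ce^{-ct}.
\]
\end{lem}

\proof By (\ref{Delta}), $M_{0,k}(x,y)e^{\gamma|y|/(2r)}\le e^{r(\Delta_r+C)}e^{\gamma|x|/r}$. Each row of $M_{0,k}$ has $k+1$ non-zero entries. Hence
\[
\sum_{k\le8r^3}\sum_y\E_\f[Z_k(y)]e^{\gamma|y|/(2r)}\le e^{r(U_r(z)+\Delta_r+C)}.
\]
On $\{\Delta_r\le t\}$, Markov's inequality bounds the $\P_\f$-probability of the event by $e^{-r(t-C)}$. We conclude by Lemma \ref{max}.\qed

\begin{lem}\label{rise}
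There exist $s_0,C_1\ge1$ and $p,p_1\in(0,1)$ such that:

{\rm(i)} $\P_z(\|Z_{2s^3}\|\ge e^{h+s})\ge p$ if $s\ge s_0$ is an integer, $h\ge C_1s$ and $\|z\|\ge e^h$;

{\rm(ii)} $H_z(2h)\ge p_1H_z(h)>0$ for all $z\ne0$ and $h\ge0$.
\end{lem}

\proof (i) We may assume $z(0)\ge e^h$. By H2, there is $p>0$ such that $\P(M_{0,2s^3}(0,0)\ge e^{2s})\ge4p$ for large $s$. Choose $C_1$ with $\P(\Delta_s>C_1)\le2p$. With probability at least $2p$, the mean of $Z_{2s^3}(0)$ given $\f$ is at least $e^{h+2s}$ and $\Lambda_{2s^3}(0)\le e^h$. Lemma \ref{second} gives the claim.

(ii) The $\P_\f$-means of $Z_{2s^3}(0)$ just considered are unbounded, so $H_{e_0}(h)>0$ for every $h$. Suppose $\|z\|\ge e^h$. Then $H_z(2h)$ is bounded below: for bounded $h$ by the previous sentence, and for large $h$ by $\lceil2C_1\rceil$ applications of (i) with $s=[h/C_1]$. The strong Markov property at $\tau_h$ gives the general case.\qed

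\subsection{On the probability of non-extinction}

The strong Markov property at $\tau_h$ gives the first inequality below. Applied to $\zeta_h$ and the level $2h$, it yields $Q_n(h)\ge p_1Q_n(2h)$, hence the second one, with $d=\log_2(1/p_1)$:
\begin{equation}\label{HQ}
q_n(z)\ge H_z(h)Q_n(h),\qquad Q_n(th)\preceq t^dQ_n(h)\quad(t\ge1).
\end{equation}
The next lemma is an inequality of Harnack type, uniform in $n$.

\begin{lem}\label{harnack}
For all $z$, $r\ge1$, $k\le n\wedge8r^3$ and $l\le8r^3$,
\[
q_{n-k}(z)\preceq U_r(z)^dQ_n(r),\qquad \E_z[q_{n-k}(Z_l)^2]\preceq U_r(z)^{2d}Q_n(r)^2.
\]
In particular, $Q_n(r)\ge c$ for $n\le8r^3$.
\end{lem}

\proof Let $s\ge1$ be an integer. With probability at least $3/4$, one has $\Delta_s\le C$ and $M_{0,8s^3}(0,y)\ge e^{-Cs}$ for all even $|y|\le2s^2$. This follows from Lemma \ref{max} and H2, or from positivity when $s$ is bounded. By Lemma \ref{second}, there is thus $C_2$ such that
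\[
\P_{\zeta_{C_2s}}\bigl(Z_{8s^3}(y)\ge e^s\text{ for all even }|y|\le2s^2\bigr)\ge1/2.
\]
Take $s=\lceil rU_r(z)/\gamma\rceil$. By (\ref{U}), on this event $Z_{8s^3}$ dominates $z$ or its translate by one. Therefore
\[
q_{n-k}(z)\le2Q_{n-k+8s^3}(C_2s)\le2Q_n(C_2s),
\]
and (\ref{HQ}) gives the first bound. The second follows from the first one at scale $2r$ and from Lemma \ref{growth}. For the last assertion, take $k=n$ and $z=e_0$.\qed

We now show that a population cannot survive while remaining small.

\begin{lem}\label{low}
For every $\e>0$ there exists $\eta\in(0,1)$ such that, for all large integers $r$ and uniformly in $z$,
\[
q_{2r^3}(z)\le\P_z(\tau_{\eta r}\le r^3)+\e\,U_r(z).
\]
\end{lem}

\proof Put $l=r^3$, $\rho=\eta r$ and $D=4r^2(U_r(z)+t)/\gamma$. By Lemma \ref{growth}, $\P_z(R(Z_l)>D)\le Ce^{-ct}$. An induction on $k$ gives $\E_\f[Z_k(y);\tau_\rho>k]\le e^\rho w_k(y)$. Hence
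\[
\P_\f(\tau_\rho>l,\ R(Z_l)\le D,\ Z_{2l}\ne0)\le e^\rho\sum_{|y|\le D}w_l(y)\,u_{l,2l}(y).
\]
Cover $[-D,D]$ by $O(D/\rho^2)$ intervals of length $\rho^2$. The fields $w_l$ and $u_{l,2l}$ are independent. By Lemma \ref{trunc}, the probability that both reach $e^{-2\rho}$ in a given interval is $O(\eta^4)$. If this happens in no interval, the right-hand side above is at most $(2D+1)e^{-\rho}$. Therefore
\[
\P_z(\tau_\rho>l,\ Z_{2l}\ne0)\preceq e^{-ct}+(U_r(z)+t)(\eta^2+r^2e^{-\eta r}).
\]
Choose $t$ large, then $\eta$ small, then $r$ large.\qed

\begin{lem}\label{moments}
For every $\nu\ge1$ there exist $C_\nu$ and $r_\nu$ such that, for $r$ a power of $2$,
\[
V_r:=\E_z[U_r(Z_{r^3})^\nu;\ Z_{r^3}\ne0]\le C_\nu H_z(r)
\]
in the two following cases: {\rm(a)} $z=\zeta_h$ and $r\ge r_\nu\vee h$; {\rm(b)} $z\ne0$ and $r$ is large enough, depending on $z$ and $\nu$.
\end{lem}

\proof We may increase $\nu$ so that $(3/4)^\nu\le p_1/4$. Put $T=(U_{2r}(Z_{8r^3})-\frac12U_r(Z_{r^3}))^+$. Comparing $T$ with $\frac14U_r(Z_{r^3})$, we get
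\[
U_{2r}(Z_{8r^3})^\nu\le(3/4)^\nu U_r(Z_{r^3})^\nu+(3T)^\nu.
\]
By Lemma \ref{growth}, there is a constant $t>0$ with $\E[(3T)^\nu;T>t\mid Z_{r^3}]\le p_1/8$. Thus
\[
V_{2r}\le\tfrac38p_1V_r+(3t)^\nu q_{8r^3}(z).
\]
Apply Lemma \ref{low} at time $r^3$, with $\e=p_1(3t)^{-\nu}/8$. For $r$ above some $r_\nu\ge2$, it gives $q_{8r^3}(z)\le H_z(\eta r)+\e V_r$. By Lemma \ref{rise}(ii),
\[
\frac{V_{2r}}{H_z(2r)}\le\frac12\,\frac{V_r}{H_z(r)}+C,
\]
where $C$ depends on $\nu$ but not on $z$. Since $V_r<\infty$, case (b) follows. In case (a), start the recursion at the least power of $2$ with $r\ge r_\nu\vee h$. There, uniformly in $h$, $V_r$ is bounded by Lemma \ref{growth} at scale $r/2$, and $H_z(r)$ is bounded below by Lemma \ref{rise}.\qed

\subsection{Some properties of the conditioned measures}

Write $\hP_{z,n}=\P_z(\,\cdot\mid Z_n\ne0)$. For $B\ge1$, the {\it good} populations at scale $r$ form the set
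\[
\mathcal G_r(B)=\{z:\ U_r(z)\le B,\ q_{2r^3}(z)\ge1/B\}.
\]

\begin{coro}\label{tight}
Let $\nu\ge1$, and let $z,r$ be as in Lemma \ref{moments} for the exponent $\nu+d$. With constants depending on $\nu$ but not on $z$,
\begin{align}
\hE_{z,n}\Bigl[\max_{r^3\le k\le n\wedge8r^3}U_{2r}(Z_k)^\nu\Bigr]&\preceq1&&(n\ge r^3),\label{t1}\\
\hP_{z,n}(Z_{r^3}\notin\mathcal G_r(B))&\preceq B^{-1/2}&&(n\ge8r^3).\label{t2}
\end{align}
\end{coro}

\proof Use the Markov property at time $n\wedge8r^3$, Lemma \ref{harnack} at scale $2r$, and then Lemmas \ref{growth} and \ref{moments}. The left-hand side of (\ref{t1}) is $\preceq Q_n(r)H_z(r)/q_n(z)$, and this ratio is at most $1$ by (\ref{HQ}).

For (\ref{t2}), put $l=r^3$. By the Cauchy--Schwarz inequality and Lemma \ref{harnack},
\[
q_{n-l}(z')=\E_{z'}[q_{n-3l}(Z_{2l});Z_{2l}\ne0]\preceq q_{2l}(z')^{1/2}U_r(z')^dQ_n(r).
\]
If $z'\notin\mathcal G_r(B)$, then $q_{2l}(z')^{1/2}\le B^{-1/2}U_r(z'){\bf 1}_{z'\neq0}$. We conclude again by Lemma \ref{moments} and (\ref{HQ}).\qed

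For fixed $z\ne0$, Lemma \ref{moments} and (\ref{t1}) hold for all powers of $2$ if the constants may depend on $z$. Summing over $r$ and using (\ref{U}), we get for $1\le l\le n$
\begin{equation}\label{t3}
\hE_{z,n}\bigl[\max_{k\le l}\ln|Z_k|\bigr]\le C_zl^{1/3},\qquad \hE_{z,n}\bigl[\max_{k\le l}R(Z_k)\bigr]\le C_zl^{2/3}.
\end{equation}
Moreover, if $r^3\le n<8r^3$, then $q_n(z)\le V_r\le C_zH_z(r)$, while $q_{8n}(z)\ge H_z(2r)Q_{8n}(2r)\ge cH_z(r)$. Hence
\begin{equation}\label{doubling}
q_{8n}(z)\ge c_z\,q_n(z)\qquad(n\ge1).
\end{equation}

\section{Proof of Proposition \ref{memory}}

The idea is the following. If the population grows abnormally fast up to a size $e^\rho$, then at the scale $\rho$ it looks like $\zeta_\rho$ placed at time $0$, whatever its past. Under the conditioned law, this has a positive probability at every scale.

Let $A$ be increasing after time $n$. No constant in this section depends on $n$ or $A$. For $k\le n$, put
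\[
\phi_k(z)=\P(A,\ Z_n\ne0\mid Z_k=z).
\]
This function is non-decreasing in $z$. It is bounded by $q_{n-k}(z)$, with equality when $A$ is the sure event. Let $\mathcal N(\rho,\delta)$ be the set of pairs $(k,z)$ such that $0\le k\le\delta\rho^3$, $z\ne0$, $R(z)\le\delta\rho^2$ and the types of $z$ have the parity of $k$.

\medskip
\noindent{\bf Step 1.} {\it For $\alpha,\e\in(0,1)$ there is $\delta\in(0,1)$ such that, for all large $\rho$, all $n\ge\rho^3$ and all $(k,z),(k',z')\in\mathcal N(\rho,\delta)$ with $\|z\|\le e^{2\rho}$ and $\|z'\|\ge e^{\alpha\rho}\|z\|$,}
\[
\phi_k(z)\le\phi_{k'}(z')+\e\,Q_n(\rho).
\]

Put $\alpha'=\alpha/5$, $s=\omega\rho$ and $l=[s^3]$, where $\omega\in(0,1)$ is small and $\delta\le\omega^3/2$. In the same environment, run $Z$ from $z$ at time $k$ and $Z'$ from $z'$ at time $k'$. We have $U_\rho(z)\le5$. So, by the Cauchy--Schwarz inequality and Lemma \ref{harnack},
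\[
\phi_k(z)-\phi_{k'}(z')\le\E[q_{n-l}(Z_l);Z_l\not\le Z'_l]\preceq Q_n(\rho)\,\P(Z_l\not\le Z'_l)^{1/2}.
\]
It suffices to make the last probability small.

Let $g=zM_{k,l}$ and $g'=z'M_{k',l}$. The event $\{\Delta_s\le\omega^{-1/2}\}$ has probability close to $1$ when $\omega$ is small. On it, (\ref{Delta}) gives $\ln g(y)\le6\rho-\gamma|y|/s$. Thus the set $F=\{y:g(y)\ge e^{-\alpha'\rho}\}$ lies in $[-7\rho s/\gamma,7\rho s/\gamma]$. By (\ref{Lambda}), for $y\in F$,
\[
\ln\Lambda_l(y)\le\rho\,(\omega^{1/2}+C\omega^{3/4})\le\alpha'\rho
\]
if $\omega$ is small. Fix such an $\omega$. By H2 and the continuity of $\L$, we can choose $\delta$ so that, for large $\rho$ and with probability close to $1$,
\[
|\ln M_{k,l}(x,y)-\ln M_{k',l}(x',y)|\le\alpha'\rho
\]
for all $|x|,|x'|\le\delta\rho^2$ and $|y|\le7\rho s/\gamma$ of the right parities. Since $|z|\le e^{\alpha'\rho}\|z\|$, we then have, for $y\in F$,
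\[
g'(y)\ge e^{3\alpha'\rho}g(y)\ge e^{2\alpha'\rho}.
\]
Apply Markov's inequality to $Z_l$ and Lemma \ref{second} to $Z'_l$. Outside an event of $\P_\f$-probability $O(\rho^6e^{-\alpha'\rho})$, we get $Z_l\le e^{\alpha'\rho}g$ everywhere and $Z'_l\ge g'/2$ on $F$. Then $Z_l$ vanishes outside $F$, and $Z_l\le Z'_l$.

\medskip
\noindent{\bf Step 2.} {\it Let $B\ge1$ and $\alpha,\delta\in(0,1)$. There exist a power of two $L\geq 2$ and $p_2>0$ such that the following holds for all large integers $r$ and all $\rho\in[Lr,2Lr]$. Put $\tau=\min\{k\ge r^3:\|Z_k\|\ge e^\rho\}$ and
\[
E=\bigl\{\tau\le(Lr)^3,\ (\tau,Z_\tau)\in\mathcal N(\rho,\delta),\ \|Z_\tau\|\le e^{(1+\alpha)\rho}\bigr\}.
\]
Then $\P(E\mid Z_{r^3})\ge p_2$ on $\{Z_{r^3}\in\mathcal G_r(B)\}$.}

\medskip
Start the process from $z\in\mathcal G_r(B)$. By Lemma \ref{low}, there is $\eta=\eta(B)$ with $\P_z(\tau_{\eta r}\le r^3)\ge1/(2B)$. Then apply Lemma \ref{rise}(i) $\lceil2Lr/s\rceil$ times, with $s=[\eta r/C_1]$. We get
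\[
\P_z(\tau_\rho\le C_BLr^3)\ge e^{-C_BL},
\]
where $C_B\ge1$ does not depend on $L$.

Apply Lemma \ref{growth} at the scale $(C_BL)^{1/3}r$, with $t=L^{7/6}$. Outside an event of probability $Ce^{-cL^{7/6}}$,
\[
\max_{k\le C_BLr^3}R(Z_k)\le4\gamma^{-1}(C_BL)^{2/3}(B+L^{7/6})\,r^2.
\]
Fix $L>B$ so large that the right-hand side is at most $\delta L^2r^2$, that $Ce^{-cL^{7/6}}\le\frac14e^{-C_BL}$, and that $1+C_BL\le\delta L^3$.

It remains to control the overshoot. We have $\tau_\rho\ge1$ since $L>B$. If $\|Z_k\|<e^\rho$, then $\E[Z_{k+1}(y)\mid Z_k]\le e^\rho\,\E[m_{0,0}]$. By a union bound over $k\le\rho^3$ and $|y|\le\rho^2$, the requirement $\|Z_{\tau_\rho}\|\le e^{(1+\alpha)\rho}$ costs a probability $O(\rho^5e^{-\alpha\rho})$. So $p_2=\frac12e^{-C_BL}$ works.

\medskip
\noindent{\bf Step 3.} {\it Choice of the level $\rho$.}

\medskip
Fix $\e\le1/10$. Choose $B$ so that the probability in (\ref{t2}) is at most $\e$. Choose $\alpha\le1/4$ so small that $[1,2]$ contains at least $\e^{-1}\ln(2/p_1)$ disjoint intervals of the form $[\rho^-,\rho^+]$, where $\rho^\pm=(1\pm2\alpha)\rho$. Take $\delta$ from Step 1, and then $L,p_2$ from Step 2.

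Let $r$ be large, with $8(Lr)^3\le n$. The function $G(h)=\phi_0(\zeta_h)+Q_n(h)$ is non-decreasing and satisfies $G(2h)\le2G(h)/p_1$. Hence there is $\rho\in[Lr,2Lr]$ with $G(\rho^+)\le e^\e G(\rho^-)$. This level depends on $r,n,A$, but not on the initial population. On $[\rho^-,\rho^+]$, each of the functions $\phi_0(\zeta_h)$ and $Q_n(h)$ varies by at most $4\e Q_n(\rho)$.

On $E$, Step 1 compares $(\tau,Z_\tau)$ with $(0,\zeta_{\rho^-})$ and with $(0,\zeta_{\rho^+})$, both for $A$ and for the sure event. We obtain
\[
|\phi_\tau(Z_\tau)-\phi_0(\zeta_\rho)|\le5\e Q_n(\rho),\qquad|q_{n-\tau}(Z_\tau)-Q_n(\rho)|\le5\e Q_n(\rho).
\]
Put $\psi(r)=\phi_0(\zeta_\rho)/Q_n(\rho)$. Then, on $E$,
\begin{equation}\label{regen}
q_{n-\tau}(Z_\tau)\ge\tfrac12Q_n(\rho),\qquad\Bigl|\frac{\phi_\tau(Z_\tau)}{q_{n-\tau}(Z_\tau)}-\psi(r)\Bigr|\le20\e.
\end{equation}

\noindent{\bf Step 4.} {\it A martingale argument.}

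\medskip
Let $\hP$ be either $\hP_{z,n}$ or $\hP_{\zeta_h,n}$, and let $\mathcal F_k=\sigma(Z_0,\dots,Z_k)$. Then
\[
X_k=\hP(A\mid\mathcal F_k)=\phi_k(Z_k)/q_{n-k}(Z_k),\qquad k\le n,
\]
is a martingale with values in $[0,1]$. Put $l=r^3$ and $l'=(Lr)^3$. By Step 2, (\ref{regen}) and Lemma \ref{harnack}, on $\{Z_l\in\mathcal G_r(B)\}$,
\[
\hP(E\mid\mathcal F_l)=\frac{\E[q_{n-\tau}(Z_\tau);E\mid\mathcal F_l]}{q_{n-l}(Z_l)}\ge\frac{p_2Q_n(\rho)}{CB^dQ_n(r)}\ge p_3:=\frac{p_2}{CB^d}.
\]
By optional stopping and (\ref{regen}), on the same event,
\[
\hE[(X_{l'}-X_l)^2\mid\mathcal F_l]\ge\hE[(X_{\tau\wedge l'}-X_l)^2\mid\mathcal F_l]\ge p_3\bigl((|X_l-\psi(r)|-20\e)^+\bigr)^2.
\]
Since $\hP(A)=\hE[X_l]$, we get, whenever (\ref{t2}) applies,
\begin{equation}\label{mart}
|\hP(A)-\psi(r)|\le21\e+\bigl(p_3^{-1}\,\hE[(X_{l'}-X_l)^2]\bigr)^{1/2}.
\end{equation}

Fix an integer $I\ge2/(p_3\e^2)$ and put $a_0=1/(4L^I)$. Let $r_*$ be the largest power of $2$ with $8(L^Ir_*)^3\le n$. Then $r_*\ge a_0n^{1/3}\ge h$. So, for $n\ge n_0(z,\e)$, the bound (\ref{mart}) holds for both measures at each scale $r=L^ir_*$, $0\le i<I$. The corresponding intervals $[l,l')$ are disjoint. Hence, under each measure, the quantities $\hE[(X_{l'}-X_l)^2]$ have a sum at most $1$. For some $i$, both are therefore at most $2/I$. For this $i$, both $\hP_{z,n}(A)$ and $\hP_{\zeta_h,n}(A)$ are within $22\e$ of $\psi(L^ir_*)$. As $\e$ is arbitrary, the proposition follows.\qed

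\section{Proof of Theorem \ref{ratio}}

From now on, $N=n^{1/3}$. We first start from a large population.

\begin{lem}\label{macro}
Let $(t_{i,n},x_{i,n},b_{i,n})\to(t_i,x_i,b_i)$ in $(0,\infty)\times[-\infty,\infty)\times[0,\infty)$, for $i$ in a finite set. Put
\[
A_n=\bigl\{Z_{[t_{i,n}n]}[x_{i,n}N^2,\infty)\ge e^{b_{i,n}N}\text{ for all }i\bigr\},\qquad\A=\max_i\A(t_i,x_i,b_i).
\]
Then, for every $a>0$,
\[
\P(\A<a)\le\liminf_n\P_{\zeta_{aN}}(A_n)\le\limsup_n\P_{\zeta_{aN}}(A_n)\le\P(\A\le a).
\]
\end{lem}

\proof By Skorokhod's theorem, we may take one copy of the environment for each $n$ so that $\L_N\to\L$ almost surely, uniformly on compact sets. We show that $\P_\f(A_n)$ tends in probability to $1$ on $\{\A<a\}$ and to $0$ on $\{\A>a\}$. For this it suffices to treat a single index $i$, which we drop.

Fix $\e\in(0,1/2)$, $B$ and $J$. Put $l=[t_nn]$ and $k_j=[jl/J]$. For a chain of types $y_0=0,y_1,\dots,y_J$, set
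\[
\Pi_j=\prod_{i=1}^jM_{k_{i-1},k_i}(y_{i-1},y_i)\le M_{0,k_j}(0,y_j).
\]
We work on $\{\Delta_{l^{1/3}}\le B\}$, whose complement has probability at most $Ce^{-cB}$. There, by (\ref{Delta}),
\begin{equation}\label{compact}
\Pi_j\ge e^{-(a+1)N}\quad\Longrightarrow\quad|y_j|\le B'N^2,
\end{equation}
where $B'$ depends on $a,t,B$ but not on $J$.

{\it Lower bound.} Suppose $\A<a-3\e$. By the definition of $\A_J$ and the continuity of $\L$, for large $n$ there is a chain with $y_J\ge x_nN^2$ and
\[
e^{aN}\Pi_j\ge e^{3\e N}\quad(j\le J),\qquad e^{aN}\Pi_J\ge e^{(b_n+3\e)N}.
\]
Put $s=(l/J)^{1/3}$. Outside an event of probability $CJe^{-cJ^{1/6}}$, the $J$ copies of $\Delta_s$ obtained by shifting time by $k_0,\dots,k_{J-1}$ are at most $J^{1/6}$. By (\ref{Lambda}) and (\ref{compact}), the quantity $\ln\Lambda(y_j)$ relative to $[k_{j-1},k_j]$ is then $O(NJ^{-1/6})$, hence at most $\e N$ if $J$ is large. Applying Lemma \ref{second} on the $J$ successive intervals, we get
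\[
Z_{k_j}(y_j)\ge2^{-j}e^{aN}\Pi_j\quad\text{for all }j\le J,
\]
with $\P_\f$-probability tending to $1$. This event implies $A_n$ for large $n$. Let $J\to\infty$, then $B\to\infty$, then $\e\to0$.

{\it Upper bound.} Suppose $\A_J(t,x,b)>a+3\e$. Consider the particles of generation $k_j$ whose ancestors at times $k_1,\dots,k_j$ have types $y_1,\dots,y_j$. Their number has $\P_\f$-mean $\lceil e^{aN}\rceil\Pi_j$, and there are at most $(l+1)^J$ possible chains. With $\P_\f$-probability at least $1-J(l+1)^Je^{-\e N}$, none of these numbers exceeds $e^{\e N}$ times its mean. If moreover $A_n$ occurs, some chain with $y_J\ge x_nN^2$ carries at least $e^{b_nN}(l+1)^{-J}$ particles, and so at least one. For large $n$, this chain satisfies
\[
\Pi_j\ge e^{-(a+2\e)N}\quad(j\le J),\qquad\Pi_J\ge e^{(b-a-2\e)N}.
\]
By (\ref{compact}) and the uniform convergence of $\L_N$, this contradicts $\A_J(t,x,b)>a+3\e$ when $n$ is large. Let $B\to\infty$, and take the union over $J$ and over rational $\e$.\qed

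We now prove the theorem. Keep the notation of the lemma, and choose $t_0>0$ smaller than $1$ and than all the $t_i$. Put
\[
F(a)=\P(\A\le a),\qquad F_0(a)=\P(\A(t_0,-\infty,0)\le a).
\]
By Lemma \ref{macro}, (\ref{HQ}) and Lemma \ref{harnack}, $F_0(a)\ge\limsup Q_{[t_0n]}(aN)>0$ for every $a>0$.

For large $n$, the event $A_n$ is increasing after time $[t_0n]$ and implies $Z_{[t_0n]}\ne0$. Let $\e>0$. By Proposition \ref{memory} and Lemma \ref{macro}, for every small enough $a$ at which $F$ and $F_0$ are continuous,
\[
\limsup_{n\to\infty}\Bigl|\frac{\P_z(A_n)}{q_{[t_0n]}(z)}-\frac{F(a)}{F_0(a)}\Bigr|\le\e.
\]
By right-continuity, this holds for all small $a$. The first ratio does not depend on $a$ and the second does not depend on $n$. Hence both converge, as $n\to\infty$ and $a\downarrow0$ respectively, to the same limit.

The same argument applies to the event $\{Z_n\ne0\}$, and the limit is then positive by (\ref{doubling}). Dividing the two limits gives the formula of the theorem. We have proved the convergence along every convergent sequence of parameters, which forces the limit to be continuous.\qed

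\section{Proof of Theorem \ref{survival}}

By Theorem \ref{ratio} and (\ref{doubling}), for each $t>0$ the ratio $q_{[tn]}(e_0)/q_n(e_0)$ has a positive finite limit, which does not depend on the environment. So the monotone sequence $q_n(e_0)$ is regularly varying with a universal index $-\theta$. By (\ref{twothirds}), $\theta\ge2/3$.

Let $l\le n$, and let $r$ be the power of $2$ with $r^3\le l<8r^3$. Put $g=q_{n-l}(\cdot)/Q_n(r)$. Then
\[
q_n(z)/q_l(z)=Q_n(r)\,\hE_{z,l}[g(Z_l)].
\]
For large $l$ and uniformly in $n\ge l$, we have $\hE_{z,l}[g(Z_l)^2]\le C$ by Lemma \ref{harnack} and (\ref{t1}). We also have $\hE_{z,l}[g(Z_l)]\ge H_z(r)/q_l(z)\ge c$ by (\ref{HQ}) and Lemma \ref{moments}. The same bounds hold for $e_0=\zeta_0$.

The events $\{g(Z_l)>u\}$ are increasing after time $l$. Integrating Proposition \ref{memory} over $u\in[0,t]$, we get for large $l$
\[
\bigl|\hE_{z,l}[g(Z_l)]-\hE_{e_0,l}[g(Z_l)]\bigr|\le t\e+C/t.
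\]
Since $t$ and $\e$ are arbitrary,
\[
\lim_{l\to\infty}\ \sup_{n\ge l}\Bigl|\ln\frac{q_n(z)}{q_n(e_0)}-\ln\frac{q_l(z)}{q_l(e_0)}\Bigr|=0.
\]
Hence $\beta_z$ exists in $(0,\infty)$.

Finally, the density of $\hP_{z,n}$ with respect to $\P_z$ on $\mathcal F_k$ is $q_{n-k}(Z_k)/q_n(z)$, which tends to $\beta_{Z_k}/\beta_z$. By Lemma \ref{harnack} and (\ref{HQ}), it is bounded by the integrable variable $CU_{2k}(Z_k)^d/H_z(2k)$. Dominated convergence gives the convergence in total variation and $\E_z[\beta_{Z_k}]=\beta_z$.\qed

\section{Proof of Proposition \ref{failure}}

We make the mean large in a region which the population does not visit. By (\ref{t3}), we can choose $B$ so that the event
\[
E_1=\bigl\{Z_n\ne0,\ |Z_n|\le e^{BN},\ \max_{j\le n}R(Z_j)\le BN^2\bigr\}
\]
has probability at least $\frac34q_n(z)$. Let $k=[n/2]$. Take $l\sim3n/4$ and $y\sim(B+2)N^2$, both with the parity of $n$, and put $E_2=\{zM_{0,l}(y)\ge e^{-B'N}\}$.

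The probability that some type $x$ occupied at time $k$ has $zM_{0,k}(x)<e^{-N}$ is $O(ne^{-N})$. This is $o(q_n(z))$ by (\ref{doubling}). Let $x$ be the smallest type occupied at time $k$. By H2 and (\ref{doubling}), for $B'$ and $n$ large,
\[
\P_z\bigl(Z_k\ne0,\ |x|\le BN^2,\ M_{k,l}(x,y)<e^{(1-B')N}\bigr)\le q_n(z)/8.
\]
Thus $\P_z(E_1\cap E_2)\ge q_n(z)/2$ for large $n$.

Write $M_{l,n}(y,y)$ as a sum over paths. Let $E_3$ be the event that the paths staying within distance $N^2$ of $y$ contribute at least $e^{(b+B+B')N}$. It depends only on the $f_{j,x}$ with $j\ge l$ and $x>BN^2$, so it is independent of $E_1\cap E_2$. On $E_1\cap E_2\cap E_3$, we have $|Z_n|\le e^{-bN}|zM_{0,n}|$. It remains to bound $\P(E_3)$ from below.

Cut $[l,n]$ into $J$ intervals of even lengths equivalent to $s^3$, where $s=(4J)^{-1/3}N$. By H2, for large $n$ the $(y,y)$ entry of the product over one interval exceeds $2e^s$ with probability at least $2c$, where $c$ does not depend on $J$. By (\ref{Delta}), translated to this interval and to $y$, the paths deviating by more than $N^2$ contribute at most $n^2\exp(2s\Delta_s-2\gamma N^2/s)$. For $J$ and then $n$ large, this is at most $1$ with probability at least $1-c$. The intervals are independent. So, with probability at least $c^J$, the restricted paths contribute at least $e^{Js}$. Since $Js=4^{-1/3}J^{2/3}N$, it suffices to take $J$ large.\qed

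\section{Proof of Theorem \ref{main}}

We first prove tightness. Put $X_k=\ln^+\|Z_k\|$, which differs from $\ln^+|Z_k|$ by $O(\ln n)$ for $k\le n$. Fix $\e,B>0$. For small $\delta>0$, put $s=[\delta N]$ and $l=2s^3$. Let $z'$ be any population with $R(z')\le BN^2$.

On $\{\Delta_s\le\delta^{-1/2}\}$, (\ref{Delta}) gives $M_{0,k}(x,y)\le e^{\e N/4}$ for $k\le l$ and $|x|\le BN^2$, as well as $\Lambda_l(0)\le e^{\e N/4}$. By Markov's inequality, as $n\to\infty$,
\[
\P_{z'}\bigl(\max_{k\le l}X_k>X_0+\e N\bigr)\le Ce^{-c\delta^{-1/2}}+o(1).
\]
The event $\{X_l<X_0-\e N\}$ is empty unless $X_0>\e N$. In that case, translate the most numerous type to $0$ and apply Lemma \ref{second}:
\[
\P_{z'}(X_l<X_0-\e N)\le Ce^{-c\delta^{-1/2}}+\P(\ln M_{0,l}(0,0)<-\e N/4)+o(1).
\]
Both bounds are uniform in $z'$. Their upper limits as $n\to\infty$ are $o(\delta^3)$, by H2 and because the Tracy--Widom law has all moments.

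Suppose that $X_k<X_0-2\e N$ for a first time $k\le l$, and that $R(Z_k)\le BN^2$. Then either $X_l<X_0-\e N$, or $X$ rises by more than $\e N$ within $l$ steps after this stopping time. So the upper limit of the probability of this event is also $o(\delta^3)$.

Let $t_0\in(0,1)$ and cover $[t_0n,n]$ by $O(\delta^{-3})$ intervals of length $l$, starting at $[t_0n]$. Let $E$ be the event that $\max_{k\le n}R(Z_k)\le BN^2$ and that, on one of these intervals and by time $n$, $X$ moves by more than $2\e N$ from its initial value. By the Markov property and (\ref{doubling}),
\[
\limsup_{n\to\infty}\hP_{z,n}(E)\le O(\delta^{-3})\,o(\delta^3)\,\sup_n\frac{q_{[t_0n]}(z)}{q_n(z)}\longrightarrow0\quad\text{as }\delta\to0.
\]
On the other hand, by (\ref{t3}),
\[
\hP_{z,n}\bigl(\max_{k\le n}R(Z_k)>BN^2\bigr)\le C_z/B,\qquad\hP_{z,n}\bigl(\max_{k\le t_0n}X_k>\e N\bigr)\le C_zt_0^{1/3}/\e.
\]
Choose $B$ large, $t_0$ small and then $\delta$ small. The modulus of continuity of $(N^{-1}\ln|Z_{[nt]}|)_{0\le t\le1}$ is thus small in probability. The sequence is therefore tight in $D[0,1]$, and its limit points are continuous and start from $0$.

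Apply Theorem \ref{ratio} to triples $(t_i,-\infty,b_i)$ with $0<t_i\le1$, together with $(1,-\infty,0)$. It gives the limit of
\[
\hP_{z,n}\bigl(\ln|Z_{[t_in]}|\ge b_iN\text{ for all }i\bigr)
\]
as a continuous function of the $b_i\in[0,\infty)$, expressed in terms of $\L$ alone. Hence there is a unique limit law, that of $\mathcal M$, and it depends neither on $z$ nor on the environment. For $t>0$, the function $b\mapsto\P(\mathcal M_t\ge b)$ is continuous on $[0,\infty)$ and equals $1$ at $0$. So $\mathcal M_t$ is almost surely positive and has no atom. The formula for $\mathcal M_1$ is the case of the single triple $(1,-\infty,b)$.\qed

\end{document}
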